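\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short proof of the critical mass theorem for the\\
Patlak-Keller-Segel model with degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet, Carrillo and Lauren\c{c}ot proved that the Patlak-Keller-Segel
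system in dimension $d\ge3$ with diffusion exponent $2-2/d$ has a sharp critical
mass $M_c$: all solutions of mass $M\le M_c$ are global, and every larger mass
carries solutions which blow up in finite time. We give a short proof of this
theorem, the case $M=M_c$ included. Averaging the inequality which defines $M_c$
over Gaussian cut-offs shows that a truncated variance is small whenever the
$\LL^m$-norm is large. The dissipation of the free energy and the virial identity
prevent this from happening in finite time. The proof uses no extremal function,
stationary solution, rearrangement, comparison principle or
concentration-compactness.
\end{abstract}

\section{Introduction}

We consider non-negative solutions, in dimension $d\ge3$, to
\begin{equation}\label{eq:pks}
\left\{
\begin{array}{ll}
\partial_t u=\dive\left[\nabla u^m-u\,\nabla\phi\right],\quad \phi=\KK\ast u\,,
\qquad & t>0\,,\ x\in\RR^d\,,\\[2mm]
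u(0,x)=u_0(x)\,, & x\in\RR^d\,.
\end{array}
\right.
\end{equation}
Here $\KK(x)=c_d\,|x|^{2-d}$ is the fundamental solution of $-\Delta$, and
\[
m:=2-\frac2d\in(1,2)
\]
is the exponent for which diffusion and aggregation scale alike under
mass-preserving dilations. The initial data satisfy
\begin{equation}\label{eq:data}
u_0\in\LL^1(\RR^d;(1+|x|^2)\dd x)\cap\LL^\infty(\RR^d)\,,\qquad u_0\ge0\,,\qquad
M:=\|u_0\|_1>0\,.
\end{equation}
Unless a domain is indicated, integrals are taken over $\RR^d$ or
$\RR^d\times\RR^d$. The \emph{free energy} of a density $h$ is
\[
\FF[h]:=\frac{\|h\|_m^m}{m-1}-\frac{c_d}{2}\,\WW(h)\,,\qquad
\WW(h):=\iint\frac{h(x)\,h(y)}{|x-y|^{d-2}}\dd x\dd y\,.
\]
We work with the notions of solution of \cite{BCL}.

\begin{definition}[Weak and free energy solutions]\label{def:sol}
Let $T\in(0,\infty]$.
\begin{itemize}
\item[(i)] A non-negative $u\in C([0,T);\LL^1(\RR^d))$ with $u(0)=u_0$ is a
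\emph{weak solution} on $[0,T)$ if, for all $t<T$, it is bounded on
$(0,t)\times\RR^d$ and $u^m\in\LL^2(0,t;H^1(\RR^d))$, and if
\[
\partial_tu=\dive J\,,\qquad J:=\nabla u^m-u\,\nabla\phi\,,
\]
in the sense of distributions.
\item[(ii)] It is a \emph{free energy solution} if moreover, for all $t<T$,
$u^{m-1/2}\in\LL^2(0,t;H^1(\RR^d))$ and
\begin{equation}\label{eq:energy}
\FF[u(t)]+\int_0^t\DD(\tau)\dd\tau\le\FF[u_0]\,,\qquad\text{where}\quad
\DD:=\int_{\{u>0\}}\frac{|J|^2}{u}\dd x\,.
\end{equation}
\end{itemize}
\end{definition}

For a weak solution and $t<T$, the field $\nabla\phi$ is bounded in
$\LL^2\cap\LL^\infty$ on $[0,t]$. Hence $J\in\LL^2((0,t)\times\RR^d)$. Also
$J=0$ a.e.\ on $\{u=0\}$, and $u$ is continuous in time with values in $\LL^p$
for $1\le p<\infty$. In~(ii) one has
$\DD=\|\frac{2m}{2m-1}\nabla u^{m-1/2}-u^{1/2}\nabla\phi\|_2^2$, which is the form
used in \cite{BCL}.

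The Hardy-Littlewood-Sobolev (HLS) inequality \cite[Theorem~4.3]{LL} says that
$\WW$ is a bounded quadratic form on $\LL^{2d/(d+2)}(\RR^d)$, and H\"older's
inequality gives $\|h\|_{2d/(d+2)}^2\le\|h\|_1^{2/d}\|h\|_m^m$. There is thus a
smallest constant $C_*\in(0,\infty)$ such that
\begin{equation}\label{eq:vhls}
\WW(h)\le C_*\,\|h\|_1^{2/d}\,\|h\|_m^m\qquad\text{for all }\
0\le h\in\LL^1(\RR^d)\cap\LL^m(\RR^d)\,.
\end{equation}
The \emph{critical mass} is
\[
M_c:=\left[\frac{2}{(m-1)\,C_*\,c_d}\right]^{d/2}.
\]
With $b:=C_*M_c^{2/d}$, this definition means that
\begin{equation}\label{eq:F}
(m-1)\,\FF[h]=\|h\|_m^m-\frac{\WW(h)}{b}\,.
\end{equation}
In particular $\FF[h]\ge0$ when $\|h\|_1\le M_c$.

Our purpose is to give a new proof of the main result of Blanchet, Carrillo and
Lauren\c{c}ot \cite{BCL}.

\begin{theorem}[Critical mass]\label{thm:main}
Under assumption \eqref{eq:data}, problem \eqref{eq:pks} has a free energy solution
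$u$ on a maximal interval $[0,T_\omega)$, and every weak solution is a restriction
of it. Moreover:
\begin{itemize}
\item[(i)] Sub-critical and critical cases: if $M\le M_c$, then $T_\omega=\infty$.
\item[(ii)] Super-critical case: for every $M>M_c$ there is a non-negative
$u_0\in C_c^\infty(\RR^d)$ of mass $M$ with $\FF[u_0]<0$. Whenever $\FF[u_0]<0$, the
time $T_\omega$ is finite and $\|u(t)\|_m\to\infty$ as $t\nearrow T_\omega$.
\end{itemize}
\end{theorem}

The two-dimensional model for this statement is the $8\pi$ dichotomy
\cite{BDP,BCM}. For $d\ge3$, Sugiyama \cite{S} had obtained global existence for
small mass and blow-up for large mass in a closely related system. The difficulty
in Theorem~\ref{thm:main} is the case $M=M_c$, where the free energy no longer
bounds the $\LL^m$-norm. In \cite{BCL} it is overcome by constructing the extremals
of \eqref{eq:vhls}, identifying them through the Lane-Emden equation, extracting a
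blow-up profile by concentration-compactness, locating the blow-up point, and
controlling the tails of the second moment.

This case has been revisited several times. Bedrossian and Kim \cite{BK} combine
concentration-compactness with a covering argument and, for radial solutions, with
mass comparison. Yao \cite{Y} shows that solutions of critical mass with continuous
data are bounded uniformly in time. Her argument starts from the global existence
theorem and the stationary solutions of \cite{BCL}, and uses the symmetrisation
theorem of \cite{KY}. Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite{EFS}
obtain global solutions, also for unbounded data, from Aronson-B\'enilan estimates.
These rest on an optimal control problem for sub-solutions of the Lane-Emden
equation. The uniform bound of \cite{Y} and the pointwise estimates of \cite{EFS} go
beyond Theorem~\ref{thm:main} and are not recovered here. Nor do we discuss the
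minimisers and self-similar solutions of \cite{BCL}.

Our proof follows a single quantity, the \emph{spread}
\[
\Sp_a[h]:=\iint\frac{1-\ee^{-a|x-y|^2}}{a}\,h(x)\,h(y)\dd x\dd y\,,\qquad a>0\,.
\]
As $a\searrow0$ it increases to $\Sp_0[h]:=\iint|x-y|^2\,h(x)\,h(y)\dd x\dd y$,
a multiple of the variance. For $M\le M_c$, three facts suffice:
\begin{itemize}
\item if $\FF[h]$ stays bounded and $\|h\|_m\to\infty$, then $\Sp_a[h]\to0$
(Proposition~\ref{prop:spread});
\item $t\mapsto\Sp_a[u(t)]^{1/2}$ is H\"older continuous, uniformly in $a$
(Lemma~\ref{lem:holder});
\item $t\mapsto\Sp_0[u(t)]$ is non-decreasing (Lemma~\ref{lem:virial}).
\end{itemize}
At a finite blow-up time the first two would drive $\Sp_0[u(t)]$ to zero, and the
third forbids it.

The idea of opposing total concentration to the growth of the second moment is that
of \cite{BCL}. It is familiar from minimal mass blow-up for Schr\"odinger equations
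\cite{M}. What we add is a direct proof of the first fact, by applying
\eqref{eq:vhls} to Gaussian localisations of $h$, in a form which makes the blow-up
profile, the blow-up point and the tails irrelevant. The closest earlier statements
we know are the concentration theorems of \cite{BCL,BK} and the HLS-type estimates of
\cite{EFS} for families far from a Dirac mass. Averaging a Coulomb energy over the
translates of a cut-off goes back at least to Conlon, Lieb and Yau \cite{CLY}.
Two-particle moments were used for the planar system by Fournier and Tardy \cite{FT}.

Apart from the HLS and Sobolev inequalities, the only result we quote is local
well-posedness for bounded data, in which the size of the mass plays no role.
Section~\ref{sec:criterion} recalls it and proves that the $\LL^m$-norm diverges at
a finite maximal time. Section~\ref{sec:functional} contains the functional
inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:threshold}.

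\section{Continuation criterion}\label{sec:criterion}

The following is part of the local theory of Bedrossian, Rodr\'{\i}guez and Bertozzi
\cite[Theorems~2--4 and Proposition~1]{BRB}; see also \cite[Theorem~1]{BK}.

\begin{theorem}[Local well-posedness for bounded data]\label{thm:local}
Assume \eqref{eq:data}. There are $T_\omega\in(0,\infty]$ and a weak solution $u$
on $[0,T_\omega)$ of which every weak solution with datum $u_0$ is a restriction.
It satisfies $\|u(t)\|_1=M$ and \eqref{eq:energy}. If $T_\omega<\infty$, then $u$
is unbounded on $(0,T_\omega)\times\RR^d$.
\end{theorem}

In \cite{BRB}, \eqref{eq:energy} is stated for a.e.\ $t$. It holds for all $t$
because $\FF[u(t)]$ is continuous. From now on $u$ denotes this solution.

Continuation criteria finer than boundedness are given in \cite{BCL,BRB}. We prove
the one we need, using the truncation of J\"ager and Luckhaus \cite{JL} and an
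iteration in the manner of Alikakos \cite{A}. Let $C_S$ be a constant in the Sobolev
inequality $\|w\|_{2d/(d-2)}^2\le C_S\|\nabla w\|_2^2$, and put
$\eta_p:=(C_S\,p)^{-d/2}$.

\begin{lemma}[Growth of $\LL^p$-norms]\label{lem:Lp}
Let $m\le p<\infty$, $q:=(p+m-1)/2$ and $0\le s<t<T_\omega$. Then
$u^q\in\LL^2(s,t;H^1(\RR^d))$. Moreover, if $k>0$ is such that
\begin{equation}\label{eq:tail}
\int_{\{u(\tau)>k\}}u(\tau)\dd x\le\eta_p
\end{equation}
for all $\tau\in[s,t]$, then
\begin{equation}\label{eq:Lp}
\|u(t)\|_p^p\le\|u(s)\|_p^p+p\,M\,k^p\,(t-s)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\delta>0$ define $\Phi$ by $\Phi(0)=0$ and
$\Phi'(r)=p\,(r^{p-1}-\delta^{p-1})_+$. Then $\Phi'(u)$ is a locally Lipschitz
function of $u^m$ vanishing at $0$, so it belongs to $\LL^2(s,t;H^1(\RR^d))$. By
convexity and the equation, for a.e.\ $\tau\in(s+\eps,t)$,
\[
\int\left[\Phi(u(\tau))-\Phi(u(\tau-\eps))\right]\dd x
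\le-\int\nabla\Phi'(u(\tau))\cdot\left(\int_{\tau-\eps}^{\tau}J\dd\tau'\right)\dd x\,.
\]
We integrate in $\tau$, divide by $\eps$ and let $\eps\to0$. Since $-\Delta\phi=u$,
this gives
\begin{align*}
\int\left[\Phi(u(t))-\Phi(u(s))\right]\dd x
&\le-\int_s^t\!\!\int J\cdot\nabla\Phi'(u)\dd x\dd\tau\\
&=(p-1)\int_s^t\!\!\int\left[u\,(u^p-\delta^p)_+
-\frac{m\,p}{q^2}\,|\nabla(u^q-\delta^q)_+|^2\right]\dd x\dd\tau\,.
\end{align*}
As $q\le mp/2$, we have $mp/q^2\ge1/p$. Letting $\delta\to0$, we find that
$u^q\in\LL^2(s,t;H^1(\RR^d))$ and
\[
\|u(t)\|_p^p-\|u(s)\|_p^p\le(p-1)\int_s^t
\left[\|u\|_{p+1}^{p+1}-\frac1p\,\|\nabla u^q\|_2^2\right]\dd\tau\,.
\]
Finally $u^{p+1}=u^{2/d}\,u^{2q}$, so that the H\"older and Sobolev inequalities and
\eqref{eq:tail} yield
\[
\|u\|_{p+1}^{p+1}\le M\,k^p+\left(\int_{\{u>k\}}u\dd x\right)^{2/d}\|u^q\|_{2d/(d-2)}^2
\le M\,k^p+\frac1p\,\|\nabla u^q\|_2^2\,.\qedhere
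\]
\end{proof}

The case $p=m$ shows that $u$ is a free energy solution. This proves the first
sentence of Theorem~\ref{thm:main}.

\begin{proposition}[Divergence of the $\LL^m$-norm]\label{prop:criterion}
If $T_\omega<\infty$, then $\|u(t)\|_m\to\infty$ as $t\nearrow T_\omega$.
\end{proposition}

\begin{proof}
Suppose on the contrary that, for some $N>0$, there are times $s$ arbitrarily close
to $T_\omega$ with $\|u(s)\|_m^m\le N$. We shall use the elementary bound
\begin{equation}\label{eq:cheb}
\int_{\{u>k\}}u\dd x\le k^{1-p}\,\|u\|_p^p\,.
\end{equation}

\noindent\textbf{Step 1 - Bound in $\LL^m$.} Define $k$ by $k^{m-1}=2N/\eta_m$, and
pick $s$ as above with $mMk^m(T_\omega-s)<N$. If $\|u\|_m^m\le2N$ on $[s,t]$, then
\eqref{eq:tail} holds there with $p=m$ by \eqref{eq:cheb}, and \eqref{eq:Lp} gives
$\|u(t)\|_m^m<2N$. By continuity, $\|u\|_m^m<2N$ on $[s,T_\omega)$. So $\|u\|_m$ is
bounded on $[0,T_\omega)$.

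\medskip
\noindent\textbf{Step 2 - Bound in $\LL^\infty$.} For $p\ge2$, let $k_p$ be the least
$k\ge\max\{1,\|u_0\|_\infty\}$ for which \eqref{eq:tail} holds on all of
$[0,T_\omega)$. Such values of $k$ exist by Step~1 and \eqref{eq:cheb}. There is a
least one since the left-hand side of \eqref{eq:tail} is right-continuous in $k$. By
\eqref{eq:Lp},
\[
\|u(t)\|_p^p\le M\,(1+p\,T_\omega)\,k_p^p\qquad\text{for }t\in[0,T_\omega)\,.
\]
Inserting this in \eqref{eq:cheb}, we obtain $k_{2p}^{p-1}\le A\,p^{1+d/2}\,k_p^p$,
with $A\ge1$ depending only on $d$, $M$ and $T_\omega$. That is,
\[
\log k_{2p}\le\frac{p}{p-1}\,\log k_p+\frac{\log(A\,p^{1+d/2})}{p-1}\,.
\]
Along $p=2^j$, $j\ge1$, the product of the factors $p/(p-1)$ and the sum of the last
terms both converge. Hence $k_\infty:=\sup_jk_{2^j}$ is finite. Since $\eta_p\to0$ as
$p\to\infty$, \eqref{eq:tail} forces $u\le k_\infty$ a.e.\ on
$(0,T_\omega)\times\RR^d$, which contradicts Theorem~\ref{thm:local}.
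\end{proof}

\section{The free energy and the spread}\label{sec:functional}

In this section $h\in\LL^1(\RR^d)\cap\LL^m(\RR^d)$ is non-negative with mass $M>0$,
and $a>0$. Put
\[
\gamma(x):=\ee^{-a|x|^2}\,,\qquad \chi(x):=(4a/\pi)^{d/4}\,\ee^{-2a|x|^2}\,.
\]
Then $\int\chi(x-z)\,\chi(y-z)\dd z=\gamma(x-y)$. In particular $\|\chi\|_2=1$ and
\begin{equation}\label{eq:conv}
\|\chi\ast h\|_2^2=\iint\gamma(x-y)\,h(x)\,h(y)\dd x\dd y=M^2-a\,\Sp_a[h]\,.
\end{equation}
The next lemma says that \eqref{eq:vhls} can be localised with no loss in the
constant.

\begin{lemma}[Gaussian localisation]\label{lem:gauss}
We have
\[
\iint\gamma(x-y)\,\frac{h(x)\,h(y)}{|x-y|^{d-2}}\dd x\dd y
\le C_*\left(M^2-a\,\Sp_a[h]\right)^{1/d}\|h\|_m^m\,.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\int\WW(\chi(\cdot-z)\,h)\dd z$. We apply \eqref{eq:vhls}
for each $z$, and then H\"older's inequality in $z$ with the conjugate exponents $d$
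and $2/m$:
\[
\int\WW(\chi(\cdot-z)\,h)\dd z\le C_*\int(\chi\ast h)^{2/d}\,(\chi^m\ast h^m)\dd z
\le C_*\,\|\chi\ast h\|_2^{2/d}\,\|\chi^m\ast h^m\|_{2/m}\,.
\]
By Young's inequality the last factor is at most $\|\chi\|_2^m\,\|h\|_m^m=\|h\|_m^m$,
and \eqref{eq:conv} concludes the proof.
\end{proof}

\begin{proposition}[A large $\LL^m$-norm forces a small spread]\label{prop:spread}
There is a constant $C_1$, depending only on $d$, such that for $M\le M_c$ and all
$a>0$,
\begin{equation}\label{eq:spread}
\Sp_a[h]\le C_1\left(\frac{\FF[h]}{a\,\|h\|_m^m}+\frac{1}{\|h\|_m^{2m/(d-2)}}\right).
\end{equation}
\end{proposition}

\begin{proof}
Write $N:=\|h\|_m^m$ and $S:=\Sp_a[h]$, and let $\eps>0$. Distinguishing
$|x|\le\eps$ from $|x|>\eps$, we see that
\[
|x|^{2-d}\le\gamma(x)\,|x|^{2-d}+a\,\eps^2\,|x|^{2-d}+\eps^{2-d}\,(1-\gamma(x))\,.
\]
We evaluate this at $x-y$ and integrate against $h(x)\,h(y)$. For the first term we
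use Lemma~\ref{lem:gauss}, the inequality $(1-r)^{1/d}\le1-r/d$ and $M\le M_c$. For
the second we use $\WW(h)\le bN$. The result is
\[
\WW(h)\le bN\left(1-\frac{aS}{dM^2}\right)+a\,\eps^2\,bN+\eps^{2-d}\,aS\,.
\]
By \eqref{eq:F}, $\WW(h)=bN-b\,(m-1)\,\FF[h]$. Dividing by $abN$ therefore gives
\[
\frac{S}{dM^2}\le\frac{(m-1)\,\FF[h]}{aN}+\eps^2+\frac{\eps^{2-d}}{bN}\,S\,.
\]
The choice $\eps^{d-2}=2dM^2/(bN)$ makes the last term half of the left-hand side,
and \eqref{eq:spread} follows.
\end{proof}

\section{The mass threshold}\label{sec:threshold}

\subsection{Blow-up above the critical mass}

The argument of this subsection is the classical one of \cite{BCL}, which follows
Weinstein \cite{W}, with an almost optimal function in place of an extremal.

\begin{lemma}[Virial identity]\label{lem:virial}
For $t\in[0,T_\omega)$,
\begin{equation}\label{eq:virial}
\Sp_0[u(t)]=\Sp_0[u_0]+4\,(d-2)\,M\int_0^t\FF[u(\tau)]\dd\tau\,.
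\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\KK$ is odd, the equation gives, for $\psi\in C_c^\infty(\RR^d)$,
\[
\frac{\mathrm d}{\mathrm dt}\int\psi\,u\dd x=\int u^m\,\Delta\psi\dd x
+\frac12\iint\left[\nabla\psi(x)-\nabla\psi(y)\right]\cdot\nabla\KK(x-y)\,u(x)\,u(y)\dd x\dd y\,.
\]
Fix $z\in\RR^d$ and take $\psi(x)=|x-z|^2\,\theta((x-z)/R)$, where
$\theta\in C_c^\infty(\RR^d)$ is radially non-increasing and equal to $1$ near the
origin. The Hessian of $\psi$ is bounded uniformly in $R$, so the integrands on the
right are dominated by multiples of $u^m$ and $|x-y|^{2-d}\,u(x)\,u(y)$. We integrate
in time and let $R\to\infty$, using monotone convergence on the left:
\[
\int|x-z|^2\,(u(t,x)-u_0(x))\dd x
=\int_0^t\left[2d\,\|u\|_m^m-(d-2)\,c_d\,\WW(u)\right]\dd\tau
=2\,(d-2)\int_0^t\FF[u]\dd\tau\,.
\]
Integrating this against $(u(t,z)+u_0(z))\dd z$ gives \eqref{eq:virial}, because the
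two mixed terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $M>M_c$. The quotient $\WW(h)/(\|h\|_1^{2/d}\|h\|_m^m)$ is continuous on
$(\LL^1\cap\LL^m)\setminus\{0\}$, and does not change when $h$ is multiplied by a
positive constant. As $C_*$ is optimal, the quotient exceeds $C_*(M_c/M)^{2/d}$ at
some non-negative $u_0\in C_c^\infty(\RR^d)$ of mass $M$. This reads
$\WW(u_0)>b\,\|u_0\|_m^m$, that is, $\FF[u_0]<0$ by \eqref{eq:F}.

For any datum with $\FF[u_0]<0$, \eqref{eq:energy} and \eqref{eq:virial} give
\[
0<\Sp_0[u(t)]\le\Sp_0[u_0]-4\,(d-2)\,M\,|\FF[u_0]|\,t\qquad\text{for }t<T_\omega\,.
\]
So $T_\omega$ is finite, and $\|u(t)\|_m\to\infty$ by
Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Global existence up to the critical mass}

Assume now that $M\le M_c$. Then $\FF[u(t)]\ge0$, and \eqref{eq:energy} and
\eqref{eq:virial} give, for $t\in[0,T_\omega)$,
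\begin{equation}\label{eq:bounds}
\FF[u(t)]\le\FF[u_0]\,,\qquad\int_0^t\DD(\tau)\dd\tau\le\FF[u_0]\,,\qquad
\Sp_0[u(t)]\ge\Sp_0[u_0]>0\,.
\end{equation}

\subsubsection{How fast can the spread shrink?}

The following estimate is an elementary form of the H\"older continuity of gradient
flows in the Wasserstein distance \cite{AGS}. The same use of the Cauchy-Schwarz
inequality appears in the tail estimate of \cite{BCL}.

\begin{lemma}[H\"older continuity of the spread]\label{lem:holder}
For $a>0$ and $0\le s<t<T_\omega$,
\[
\left|\Sp_a[u(t)]^{1/2}-\Sp_a[u(s)]^{1/2}\right|\le2\left(M\,\FF[u_0]\,(t-s)\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $\partial_t(\chi\ast u)=\dive(\chi\ast J)$ belongs to
$\LL^2((s,t)\times\RR^d)$. By \eqref{eq:conv}, the positive function
$S:=\Sp_a[u(\cdot)]$ is thus absolutely continuous on $[s,t]$, and since
$\chi\ast\chi=\gamma$,
\[
a\,S'=-\frac{\mathrm d}{\mathrm d\tau}\|\chi\ast u\|_2^2
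=2\iint J(x)\cdot\nabla\gamma(x-y)\,u(y)\dd x\dd y\,.
\]
From $r\,\ee^{-r}\le1-\ee^{-r}$ we get $|\nabla\gamma|^2\le4a\,(1-\gamma)$. The
Cauchy-Schwarz inequality then yields
\[
a\,|S'|\le2\,(M\,\DD)^{1/2}\left(\iint|\nabla\gamma(x-y)|^2\,u(x)\,u(y)\dd x\dd y\right)^{1/2}
\le4a\,(M\,\DD\,S)^{1/2}\,.
\]
Hence $|(S^{1/2})'|\le2\,(M\,\DD)^{1/2}$. It remains to integrate over $(s,t)$ and to
use the Cauchy-Schwarz inequality in time together with \eqref{eq:bounds}.
\end{proof}

\subsubsection{Can it vanish in finite time?}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Suppose that $T_\omega<\infty$. By Proposition~\ref{prop:criterion},
$\|u(t)\|_m\to\infty$ as $t\nearrow T_\omega$. Since $\FF[u(t)]\le\FF[u_0]$,
Proposition~\ref{prop:spread} shows that $\Sp_a[u(t)]\to0$ for each fixed $a>0$.
Letting $t\nearrow T_\omega$ in Lemma~\ref{lem:holder}, we obtain
\[
\Sp_a[u(s)]\le4\,M\,\FF[u_0]\,(T_\omega-s)\qquad\text{for all }a>0\text{ and }
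s\in[0,T_\omega)\,.
\]
The right-hand side does not depend on $a$. Letting $a\searrow0$, by monotone
convergence and \eqref{eq:bounds},
\[
0<\Sp_0[u_0]\le\Sp_0[u(s)]\le4\,M\,\FF[u_0]\,(T_\omega-s)\,.
\]
This is impossible for $s$ close to $T_\omega$. Therefore $T_\omega=\infty$.
\end{proof}

\end{document}
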